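\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\CT}{\operatorname{CT}}

\title{The Unmixed Bivariate Resultant via Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khetan constructed an explicit matrix of hybrid Sylvester and B\'ezout type whose determinant is the resultant of three Laurent polynomials with a common Newton polygon. We give a short elementary proof of his formula, for every lattice polygon and with the exact constant $\pm1$. The B\'ezout block is an alternating product of three commutators, and the one identity it must satisfy follows from $d^2=0$. The constant is fixed by a single system with coefficients $0$ and $1$. No toric varieties, sheaf cohomology, Tate resolutions or determinants of complexes are needed. The only results quoted are Pick's theorem and the irreducibility and degree of the resultant.
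\end{abstract}

\section{Introduction}

Fix a two-dimensional lattice polygon $Q\subset\R^2$ and put $A=Q\cap\Z^2$. This set affinely generates $\Z^2$, since $Q$ contains a lattice triangle of area $1/2$. Consider the system
\[
f_i=\sum_{a\in A}C_{ia}x^a,\qquad i=1,2,3.
\]

\begin{definition}
Let $Z$ be the Zariski closure of the set of complex coefficient vectors $(C_{ia})$ for which the system has a root in $(\C^*)^2$. The \emph{resultant} $\Res_A\in\Z[C_{ia}]$ is the reduced equation of $Z$ with coprime integer coefficients. It is determined up to sign.
\end{definition}

We use the following textbook facts \cite[Chapter 8, \S\S1--2]{GKZ}: $Z$ is an irreducible hypersurface defined over $\mathbb{Q}$, and $\Res_A$ is homogeneous of degree $2\operatorname{area}(Q)$ in the coefficients of each $f_i$.

For univariate polynomials, the matrices of Sylvester and B\'ezout express the resultant as one determinant. For sparse systems, D'Andrea \cite{D} expressed it as a quotient of two determinants, and D'Andrea and Emiris \cite{DE} gave bivariate hybrid matrices whose determinants are multiples of it. Khetan \cite{Kh} removed the extraneous factor.

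\begin{theorem}[Khetan]\label{t:block}
There is a square matrix
\[
M=\begin{pmatrix}B&L\\ \tilde L&0\end{pmatrix}
\qquad\text{with}\qquad \det M=\pm\Res_A,
\]
where the entries of $L$ and $\tilde L$ are linear, and those of $B$ cubic, in the $C_{ia}$.
\end{theorem}

The upper rows of $M$ correspond to the interior lattice points $b$ of $2Q$, and the three lower rows to $f_1,f_2,f_3$. The left columns correspond to the points $\alpha\in A$, and the right columns to the pairs $(i,a)$ with $1\le i\le3$ and $a$ an interior lattice point of $Q$. The linear blocks are
\[
\tilde L_{i,\alpha}=C_{i\alpha},\qquad L_{b,(i,a)}=C_{i,b-a},
\]
with $C_{i,m}=0$ for $m\notin A$. Each entry of $B$ is a sum of \emph{brackets} $[uvw]$, where $[uvw]$ is the minor of the $3\times|A|$ matrix $(C_{ia})$ on the columns $u,v,w$. Khetan's rule for these sums is Theorem~\ref{t:formula} below, and we prove both theorems.

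\begin{example}\label{ex:square}
Let $Q$ be the unit square, with $f_i=C_{i0}+C_{i1}x_2+C_{i2}x_1x_2+C_{i3}x_1$. Then $L$ has no columns and
\[
M=\begin{pmatrix}
0&0&[321]&[320]\\
C_{10}&C_{11}&C_{12}&C_{13}\\
C_{20}&C_{21}&C_{22}&C_{23}\\
C_{30}&C_{31}&C_{32}&C_{33}
\end{pmatrix},\qquad \det M=[012][023]-[013][123].
\]
\end{example}

The proof in \cite{Kh} is the only one we know for the explicit formula. It rests on the theory of Tate resolutions and Chow complexes \cite{EFS,ES}, cohomology vanishing and Serre duality on a toric surface, the toric residue \cite{CCD}, a normalization taken from \cite{DE}, and a cancellation lemma of Speyer for paths in a four-dimensional cube. Related work continues in the homological setting: it treats three variables \cite{Kh3}, Veronese embeddings \cite{Cox}, toric Sylvester forms under a positivity hypothesis \cite{BC}, and algorithms for Weyman complexes \cite{GZ}.

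We return to the classical method of checking divisibility, degree and one specialization. Two observations make this possible. First, the inequalities that define $B$ describe a product of commutators, which gives at once a congruence for $B$ (Proposition~\ref{p:key}). Second, this congruence reduces the invertibility of $M$ to two statements that do not mention $B$, and both can be checked by hand for a system supported on the vertices of $Q$.

Several ingredients have earlier sources. Lemma~\ref{l:zero} reworks the geometric step in \cite[Section 6]{Kh}, and Proposition~\ref{p:key} is a form of the lifting relation verified there. That relation resembles the duality of Sylvester forms \cite{J,BC}. The determinant $J$ comes from \cite{CCD}. Commutators with projections underlie the residues of Tate \cite{T} and Beilinson \cite{Be}. In Section~\ref{s:test} we borrow the Newton filtration of Kouchnirenko \cite{Ko} and the vertex expansions of Gelfond and Khovanskii \cite{GK}; vertex colourings are used to compute toric residues in \cite{KS}. No theorem from these papers is assumed.

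Section~\ref{s:polygons} fixes notation and Section~\ref{s:formula} states the formula for $B$. Section~\ref{s:comm} proves the congruence, Section~\ref{s:test} treats the special system, and Section~\ref{s:det} completes the proof. Section~\ref{s:future} raises a question about more variables.

\section{Lattice Polygons}\label{s:polygons}

Let $E_1,\dots,E_s$ be the edges of $Q$, numbered so that their primitive inner normals $\eta_1,\dots,\eta_s$ run counterclockwise. Let $p$ be the vertex $E_1\cap E_2$, which may be any vertex. Set $a_i=-\min_Q\langle\cdot,\eta_i\rangle$.

We give every exponent a \emph{height}. For a point $z=(m,h)\in\Z^2\times\Z$ of height $h$, put
\[
z_i=\langle m,\eta_i\rangle+ha_i .
\]
This is additive in $z$. We place $Q$ and $A$ at height $1$. Thus $u_i\ge0$ for $u\in A$, with equality exactly when $u\in E_i$. If $h>0$, then $m$ is interior to $hQ$ exactly when all the $z_i$ are positive.

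Coefficients lie in an arbitrary field until Section~\ref{s:det}. Let $S$ be the group algebra of $\Z^2\times\Z$, with monomials $x^z$. Let $S_Q\subset S$ be spanned by the $x^a$ with $a\in A$. For $h>0$, let $\Omega_h\subset S$ be spanned by the monomials of height $h$ interior to $hQ$. We identify the dual space $S_Q^*$ with the span of the monomials $x^{-\alpha}$, $\alpha\in A$, which have height $-1$. The pairing is
\[
\lambda(f)=\CT(\lambda f),
\]
where $\CT$ denotes the constant term. When we evaluate at a point or expand in a series, we forget the height and work with Laurent polynomials in $x_1,x_2$.

\section{Formula for $B$}\label{s:formula}

Write each normal as $\eta_i=c_1\eta_1+c_2\eta_2$. No normal has both $c_1>0$ and $c_2>0$, so the indices split into three sets:
\[
R_1=\{i: c_1\ge0,\ c_2\le0\},\quad
R_2=\{i: c_1\le0,\ c_2\ge0\},\quad
R_3=\{i: c_1<0,\ c_2<0\}.
\]
If $R_3$ is empty, we adjoin to it the index $s+1$, with $\eta_{s+1}=-\eta_1-\eta_2$, and define $a_{s+1}$ and $z_{s+1}$ as before. This agrees with the refinement used in \cite{Kh}. Note that $1\in R_1$ and $2\in R_2$. For $k\in R_3$, the function $\zeta\mapsto\zeta_k$ has minimum $0$ on $Q$, and $p$ is its only maximizer on $Q$.

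For $\alpha\in A$, let $F_\alpha$ consist of the triples $(u,v,w)\in A^3$ such that
\begin{equation}\label{e:ineq}
\begin{aligned}
u_i+v_i+w_i&>\alpha_i &&\text{for all } i\in R_1, &\qquad v_i+w_i&\le\alpha_i &&\text{for some } i\in R_1,\\
v_j+w_j&>\alpha_j &&\text{for all } j\in R_2, & w_j&\le\alpha_j &&\text{for some } j\in R_2,\\
w_k&>\alpha_k &&\text{for all } k\in R_3.
\end{aligned}
\end{equation}
The three strict conditions make $u+v+w-\alpha$ an interior point of $2Q$.

\begin{theorem}[Khetan]\label{t:formula}
Theorem~\ref{t:block} holds with $B$ the matrix of the map
\[
\Delta_Q:S_Q^*\to\Omega_2,\qquad
\Delta_Q(x^{-\alpha})=\sum_{(u,v,w)\in F_\alpha}[uvw]\,x^{u+v+w-\alpha}.
\]
\end{theorem}

In the Cox coordinates of \cite{Kh}, the last monomial is written $y^{u+v+w-\alpha-\omega_0}$. From now on $M$ denotes the matrix with this block $B$. It represents the map
\begin{equation}\label{e:M}
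S_Q^*\oplus\Omega_1^3\ni(\lambda,g_1,g_2,g_3)\longmapsto
\Bigl(\Delta_Q(\lambda)+\sum_{i=1}^3 g_if_i,\ \lambda(f_1),\ \lambda(f_2),\ \lambda(f_3)\Bigr).
\end{equation}

\begin{example}
In Example~\ref{ex:square}, take $\eta_1=(1,0)$ and $\eta_2=(0,1)$. Then $R_1=\{1,4\}$, $R_2=\{2,3\}$, and $R_3=\{5\}$ is adjoined. The inequalities force $u=(1,0)$, $v=(1,1)$ and $w=\alpha-(1,0)$. This gives the first row of $M$.
\end{example}

\section{Commutators}\label{s:comm}

For $\nu=1,2,3$ let
\[
U_\nu=\{z\in\Z^2\times\Z: z_i>0\text{ for all }i\in R_\nu\}.
\]
Let $P_\nu:S\to S$ be the projection that keeps the monomials with exponent in $U_\nu$ and kills the others. Elements of $S$ act on $S$ by multiplication. For $f_1,f_2,f_3\in S_Q$ define the operator
\[
T=T(f_1,f_2,f_3)=\sum_{\sigma\in\mathfrak S_3}\operatorname{sgn}(\sigma)\,
[P_1,f_{\sigma(1)}]\,[P_2,f_{\sigma(2)}]\,[P_3,f_{\sigma(3)}].
\]

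\begin{lemma}\label{l:T}
We have $Tx^z=\sum[uvw]\,x^{z+u+v+w}$, summed over the $(u,v,w)\in A^3$ with
\begin{equation}\label{e:path}
z\notin U_3,\qquad z+w\in U_3\setminus U_2,\qquad z+w+v\in U_2\setminus U_1,\qquad z+w+v+u\in U_1.
\end{equation}
In particular $T\lambda=\Delta_Q(\lambda)\in\Omega_2$ for all $\lambda\in S_Q^*$.
\end{lemma}

\begin{proof}
Let $a\in A$. Since $U_\nu+a\subset U_\nu$, the commutator $[P_\nu,x^a]=P_\nu x^a-x^aP_\nu$ sends $x^z$ to $x^{z+a}$ if $z\notin U_\nu$ and $z+a\in U_\nu$, and to $0$ otherwise. Applying this three times gives the formula. For $z=-\alpha$ the condition $z\notin U_3$ is automatic, and the other five conditions are \eqref{e:ineq}.
\end{proof}

For a face $E$ of $Q$, let $f|_E$ be the sum of the terms of $f$ with exponent in $E$. Put
\[
J=J(f_1,f_2,f_3)=\det\begin{pmatrix}
f_1&f_1|_{E_1}&f_1|_p\\ f_2&f_2|_{E_1}&f_2|_p\\ f_3&f_3|_{E_1}&f_3|_p
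\end{pmatrix}.
\]

\begin{lemma}\label{l:zero}
If $g\in S$ has height $0$, then $Tg=\CT(g)\,J$.
\end{lemma}

\begin{proof}
Suppose that $z$ has height $0$ and that \eqref{e:path} holds. We claim that $z=0$ and $w=p$. The point $y=z+w$ has height $1$ and lies in neither $U_1$ nor $U_2$. So there are $i\in R_1$, $j\in R_2$ and $k\in R_3$ with
\[
y_i\le0,\qquad y_j\le0,\qquad z_k\le0<y_k .
\]
By the definition of the $R_\nu$, the vectors $\eta_i$ and $\eta_j$ lie strictly on opposite sides of the line $\R\eta_k$. Hence there is a relation $\beta\eta_i+\gamma\eta_j+\delta\eta_k=0$ with $\beta,\gamma>0$. The function $\beta\zeta_i+\gamma\zeta_j+\delta\zeta_k$ is then a constant $\kappa$ on points $\zeta$ of height $1$. Evaluating at a point of $A$ with $\zeta_k=0$ gives $\kappa\ge0$. Evaluating at $y$ gives $\kappa\le\delta y_k$. Therefore $\delta\ge0$.

As $z$ has height $0$, we have $\beta z_i+\gamma z_j+\delta z_k=0$. Here $z_i=y_i-w_i\le0$, $z_j=y_j-w_j\le0$ and $z_k\le0$. It follows that $z_i=z_j=0$ and $w_i=w_j=0$. So the distinct edges $E_i$ and $E_j$ meet at $w$, and $\eta_i,\eta_j$ are linearly independent. Thus $z=0$ and $\delta>0$. Finally, $\delta\zeta_k=\kappa-\beta\zeta_i-\gamma\zeta_j$ shows that $w$ maximizes $\zeta_k$ on $Q$, so $w=p$. This proves the claim.

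We have $p_1=p_2=0$, and $p_i>0$ for all other $i$. So for $z=0$ and $w=p$, the conditions \eqref{e:path} reduce to $v_1=0$, $v_2>0$ and $u_1>0$. Hence
\[
T1=\sum_{u\notin E_1,\ v\in E_1\setminus\{p\}}[uvp]\,x^{u+v+p}.
\]
This is the determinant with rows $(f_i-f_i|_{E_1},\ f_i|_{E_1}-f_i|_p,\ f_i|_p)$, which equals $J$.
\end{proof}

The next proposition is all that we need to know about $B$, apart from the degree of its entries.

\begin{proposition}\label{p:key}
Let $\lambda\in S_Q^*$ satisfy $\lambda(f_1)=\lambda(f_2)=\lambda(f_3)=0$. Then for every $f_0\in S_Q$,
\[
f_0\,\Delta_Q(\lambda)\equiv\lambda(f_0)\,J \pmod{f_1\Omega_2+f_2\Omega_2+f_3\Omega_2}.
\]
\end{proposition}

\begin{proof}
To keep track of signs, let $\Lambda$ be the exterior algebra on $e_0,\dots,e_3$. On $\Lambda\otimes S$ consider left multiplication by $d=\sum_{i=0}^3e_i\otimes f_i$, and the operators
\[
d_\nu=P_\nu d-dP_\nu=\sum_{i=0}^3e_i\otimes[P_\nu,f_i].
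\]
Since $d^2=0$, we have $dd_\nu=dP_\nu d=-d_\nu d$. Consequently
\begin{equation}\label{e:anti}
d\,(d_1d_2d_3)=-(d_1d_2d_3)\,d .
\end{equation}
Let $T_i$ and $J_i$ be $T$ and $J$ for the triple obtained from $(f_0,f_1,f_2,f_3)$ by omitting $f_i$. Then $d_1d_2d_3=\sum_i e_0\cdots\widehat{e_i}\cdots e_3\otimes T_i$, and the coefficient of $e_0e_1e_2e_3$ in \eqref{e:anti} reads
\[
\sum_{i=0}^3(-1)^if_iT_i=\sum_{i=0}^3(-1)^iT_if_i .
\]
Apply both sides to $\lambda$. Each $f_i\lambda$ has height $0$, so Lemma~\ref{l:zero} gives
\[
\sum_{i=0}^3(-1)^if_i\cdot T_i\lambda=\sum_{i=0}^3(-1)^i\lambda(f_i)J_i=\lambda(f_0)J .
\]
By Lemma~\ref{l:T}, $T_0\lambda=\Delta_Q(\lambda)$ and every $T_i\lambda$ lies in $\Omega_2$.
\end{proof}

\begin{remark}
Take instead one exterior generator for each point of $A$, and $d=\sum_a e_a\otimes x^a$. Then \eqref{e:anti}, applied to $x^{-\alpha}$, is the relation $\Delta_Q(n_\alpha)\wedge m=J_0\wedge e_\alpha$ of \cite[Section~6]{Kh}. Thus \eqref{e:anti} takes the place of Speyer's lemma.
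\end{remark}

\section{A Test System}\label{s:test}

Translating $Q$ only relabels the rows and columns of $M$, so assume $p=0$. List the vertices cyclically as $q_0=0,q_1,\dots,q_n$, with $E_1=[q_0,q_1]$ and $E_2=[q_n,q_0]$. Here $n\ge2$, and indices are read modulo $n+1$. Throughout this section
\begin{equation}\label{e:test}
f_1=x^{q_1}+x^{q_3}+\cdots,\qquad f_2=x^{q_2}+x^{q_4}+\cdots,\qquad f_3=x^{q_0}=1,
\end{equation}
where the first two sums divide $q_1,\dots,q_n$ by the parity of the index. The two ends of an edge always belong to different polynomials. For this system $J=-x^{q_1}f_2$.

\begin{lemma}\label{l:inj}
If $g_1,g_2,g_3\in\Omega_1$ and $g_1f_1+g_2f_2+g_3f_3=0$, then $g_1=g_2=g_3=0$.
\end{lemma}

\begin{proof}
It suffices to show that $g_1=g_2=0$. Otherwise let $\tau\ge0$ be least such that $\tau Q$ contains all exponents of $g_1$ and $g_2$. Then $0<\tau<1$, and one of these exponents lies on $\tau E$ for an edge $E$ not containing $0$. Write $E=[q,q']$, with $x^q$ a term of $f_1$ and $x^{q'}$ a term of $f_2$. Let $\mu$ be the linear form equal to $1$ on $E$, so that $\mu\le1$ on $Q$.

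Let $\bar g_i$ be the part of $g_i$ supported on $\tau E$. The terms of the relation on the line $\mu=1+\tau$ give
\[
\bar g_1x^q+\bar g_2x^{q'}=0 .
\]
The two summands are supported on the segments $q+\tau E$ and $q'+\tau E$, which are disjoint because $\tau<1$. So $\bar g_1=\bar g_2=0$, contrary to the choice of $E$.
\end{proof}

\begin{lemma}\label{l:res}
$J\notin f_1\Omega_2+f_2\Omega_2+f_3\Omega_2$.
\end{lemma}

\begin{proof}
We construct a linear functional that separates $J$ from this space. We use formal series, that is, arbitrary infinite linear combinations of the $x^m$ with $m\in\Z^2$. They form a module over the Laurent polynomials. Let $f_{(r)}$ be the polynomial in \eqref{e:test} that contains $x^{q_r}$, and expand its reciprocal at $q_r$:
\[
\varphi_r=x^{-q_r}\sum_{k\ge0}\bigl(1-x^{-q_r}f_{(r)}\bigr)^k .
\]
In particular $\varphi_0=1$.

Let $\eta$ be the inner normal of the edge $[q_r,q_{r+1}]$. The series with finitely many terms in each half-plane $\langle\cdot,\eta\rangle\le N$ form a ring. Each of $f_{(r)}$ and $f_{(r+1)}$ has only one exponent on this edge. So $\varphi_r$ and $\varphi_{r+1}$ converge in this ring, and are the inverses there of $f_{(r)}$ and $f_{(r+1)}$. Their product $\psi_r=\varphi_r\varphi_{r+1}$ is therefore defined, and
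\begin{equation}\label{e:psi}
f_{(r)}\psi_r=\varphi_{r+1},\qquad f_{(r+1)}\psi_r=\varphi_r .
\end{equation}
The exponents of $\psi_r$ satisfy $\langle m,\eta\rangle\ge-2\langle q_r,\eta\rangle$, while interior points of $2Q$ satisfy $\langle m,\eta\rangle>2\langle q_r,\eta\rangle$. Hence
\begin{equation}\label{e:ct}
\CT(g\psi_r)=0\qquad\text{for all } g\in\Omega_2 \text{ and } 0\le r\le n.
\end{equation}

Now put $\Phi=\sum_{r=1}^{n-1}(-1)^r\psi_r$. By \eqref{e:psi}, the sums $f_1\Phi$ and $f_2\Phi$ telescope:
\[
(f_1\Phi,\ f_2\Phi)=
\begin{cases}
(-\varphi_n,\ -\varphi_1)&\text{for $n$ even},\\
(0,\ \varphi_n-\varphi_1)&\text{for $n$ odd}.
\end{cases}
\]
Also $f_3\Phi=\Phi$, $\varphi_1=\psi_0$ and $\varphi_n=\psi_n$. So each $f_i\Phi$ is a linear combination of the $\psi_r$. By \eqref{e:ct}, the functional $g\mapsto\CT(g\Phi)$ vanishes on every $f_i\Omega_2$.

On the other hand, $\CT(x^{q_1}\varphi_1)=1$. Moreover $\CT(x^{q_1}\varphi_n)=0$, because $\langle\cdot,\eta_2\rangle$ is positive at $q_1$ and nonnegative on the exponents of $\varphi_n$. For either parity of $n$ we get $\CT(J\Phi)=-\CT(x^{q_1}f_2\Phi)=1$.
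\end{proof}

\begin{proposition}\label{p:test}
Over every field, the matrix $M$ of the system \eqref{e:test} has zero kernel.
\end{proposition}

\begin{proof}
Let $(\lambda,g_1,g_2,g_3)$ be in the kernel of \eqref{e:M}. Then $\lambda(f_i)=0$ for $i=1,2,3$, and $\Delta_Q(\lambda)=-\sum g_if_i$. Since $S_Q\,\Omega_1\subset\Omega_2$, Proposition~\ref{p:key} shows that $\lambda(f_0)J\in\sum_{i=1}^3 f_i\Omega_2$ for every $f_0\in S_Q$. Lemma~\ref{l:res} gives $\lambda=0$, and then Lemma~\ref{l:inj} gives $g_1=g_2=g_3=0$.
\end{proof}

\section{The Determinant of $M$}\label{s:det}

\begin{lemma}\label{l:deg}
The matrix $M$ is square, and $\det M\in\Z[C_{ia}]$ is a form of degree $6\operatorname{area}(Q)$, possibly zero.
\end{lemma}

\begin{proof}
Let $Q$ have $I$ interior and $D$ boundary lattice points. Pick's theorem gives $2\operatorname{area}(Q)=2I+D-2$. Applied to $2Q$, it gives $\dim\Omega_2=4I+D-3$. So $M$ has $4I+D$ rows and $|A|+3I=4I+D$ columns. A nonzero term in the expansion of $\det M$ takes $3$ entries from $\tilde L$, $3I$ from $L$, and $|A|-3$ from $B$. Its degree is $3+3I+3(I+D-3)=6\operatorname{area}(Q)$.
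\end{proof}

\begin{lemma}\label{l:vanish}
If complex polynomials $f_1,f_2,f_3$ have a common root $\xi\in(\C^*)^2$, then $\det M=0$.
\end{lemma}

\begin{proof}
If $\Omega_2=0$, then $M=\tilde L$, which kills the vector $(\xi^\alpha)_{\alpha\in A}$. Otherwise choose a monomial $g\in\Omega_2$. If $M$ were invertible, we could write $g=\Delta_Q(\lambda)+\sum g_if_i$ with $\lambda(f_1)=\lambda(f_2)=\lambda(f_3)=0$. The first column of the matrix defining $J$ vanishes at $\xi$, so $J(\xi)=0$. Proposition~\ref{p:key}, with $f_0$ a monomial, then shows that $\Delta_Q(\lambda)$ vanishes at $\xi$. Hence $g(\xi)=0$, which is impossible for a monomial.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:block} and~\ref{t:formula}]
By Lemma~\ref{l:vanish}, $\det M$ vanishes on $Z$, so it is divisible by $\Res_A$. By Gauss's lemma the quotient has integer coefficients. By Lemma~\ref{l:deg} the degrees agree, so $\det M=c\Res_A$ with $c\in\Z$. If a prime $\ell$ divided $c$, then $M$ would be singular for every system over $\mathbb F_\ell$, contradicting Proposition~\ref{p:test}. Hence $c=\pm1$.
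\end{proof}

\section{Future Work}\label{s:future}

The anticommutation behind \eqref{e:anti} holds for any number of projections and in any dimension. The plane enters through Lemma~\ref{l:zero}, the test system and the lattice point count. For three variables there is an exact matrix \cite{Kh3} whose B\'ezout block is obtained from a free resolution over an exterior algebra. It is natural to ask whether suitable products of four commutators give a closed formula for that block. We have not settled this.

\end{document}
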